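\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}{\normalsize .}\hspace{.5em}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{pb}{Problem}

\begin{document}

\setlength{\baselineskip}{15pt}
\begin{center}
{\Large \bf A short proof of the spectral extremal theorem for non-bipartite graphs without short odd cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2mm}

\noindent {\bf Abstract}:\ Lin, Ning and Wu asked which non-bipartite $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graphs of order $n$ have the largest spectral radius. Li, Sun and Yu, and independently Lin and Guo, showed that the answer is a balanced complete bipartite graph with one edge subdivided $2k-1$ times. We give a short proof of this theorem, including uniqueness, for all $k$ and $n$. Eliminating a shortest odd cycle from the eigenvalue equations leaves one linear inequality for each remaining vertex. Summing these inequalities as in a proof of Mantel's theorem gives the structure of the extremal graph and the sizes of its parts at the same time.

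\vspace{2mm} \noindent{\it Keywords:}
Spectral radius; Odd girth; Spectral Tur\'{a}n problem; Schur complement

\section{\normalsize Introduction}
We first recall the problem and the earlier work on it. We then state the theorem and describe the new proof.

\subsection{\normalsize Background and definitions}
All graphs are finite and simple. A graph $G$ has vertex set $V_G$, adjacency matrix $A(G)$ and \textit{spectral radius} $\lambda_1(G)$, the largest eigenvalue of $A(G)$. The path and the cycle of order $n$ are $P_n$ and $C_n$, and $K_{s,t}$ is the complete bipartite graph with sides of sizes $s$ and $t$. A graph is \textit{$\mathcal{G}$-free} if it has no subgraph in the family $\mathcal{G}$. The \textit{odd girth} of a non-bipartite graph is the length of a shortest odd cycle. If $U$ is a vertex set or a subgraph, then $N_U(v)$ is the set of neighbors of $v$ in $U$. For a vector ${\bf x}$ indexed by vertices we put $x(U)=\sum_{v\in U}x_v$. Inequalities between vectors are entrywise.

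By Mantel's theorem, $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has the most edges among the triangle-free graphs of order $n$. It also has the largest spectral radius; see Nikiforov \cite{Nik}. Lin, Ning and Wu \cite{LNW} found the spectral extremal graph when bipartite graphs are excluded, and they raised the following question.

\begin{pb}[\cite{LNW}]\label{pb1}
For a positive integer $k$, determine the non-bipartite $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graphs of order $n$ whose spectral radius is largest.
\end{pb}

Problem \ref{pb1} was solved by Li, Sun and Yu \cite{LSY} and independently by Lin and Guo \cite{LG}. The proof in \cite{LSY} starts with an extremal graph and symmetrizes the vertices outside a shortest odd cycle in two rounds, checking each time that no short odd cycle arises. It then determines in four cases how these vertices are attached to the cycle. A separate lemma balances the two sides by expanding the characteristic polynomial of a quotient matrix of order $2k+3$. Li and Peng \cite{LP} gave another proof for $k=1$, which also uses repeated symmetrization and a comparison of characteristic polynomials. For variants of the problem, see \cite{LLH} (given size), \cite{MLX} (signless Laplacian) and \cite{ZFL} (other sets of odd cycles).

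\subsection{\normalsize Main result}
Following \cite{LSY}, we write $R_k(K_{s,t})$ for $K_{s,t}$ with one edge replaced by a path $P_{2k+1}$. For $n\geqslant 2k+3$, put
$$
R_{n,k}:=R_k(K_{\lfloor(n-2k+1)/2\rfloor,\lceil(n-2k+1)/2\rceil}).
$$
We prove the following solution of Problem \ref{pb1}, which is \cite[Theorem 1.6]{LSY}.

\begin{thm}\label{main}
Let $k\geqslant 1$ and $n\geqslant 2k+4$. Every non-bipartite $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graph $G$ of order $n$ satisfies
$$
\lambda_1(G)\leqslant \lambda_1(R_{n,k}),
$$
with equality if and only if $G\cong R_{n,k}$.
\end{thm}

The idea is to remove a shortest odd cycle $C$ algebraically, by multiplying by $(\lambda I-A(C))^{-1}$. The matrix that results on the other vertices is bounded by one constant on adjacent pairs and by a smaller constant on all other pairs. After that we only need the graph to be triangle-free, and the theorem reduces to the inequality $ab\leqslant\lfloor (a+b)^2/4\rfloor$. There is no symmetrization, no case analysis of the extremal graph, no characteristic polynomial and no separate balancing lemma. The only result we quote is the Perron--Frobenius theorem.

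The two general tools are known. Eliminating a block from the eigenvalue equations is the Schur complement, called the Perron complement in this setting by Meyer \cite{Mey}. The related walk series have been applied to other spectral extremal problems by Zhang \cite{Zha} and by Stevanovi\'{c} \cite{Ste}, who also makes his comparisons at a fixed value of $\lambda$. Splitting a graph along a heaviest neighborhood is the degree majorization argument of Erd\H{o}s \cite{Erd}, which Guiduli \cite{Gui} adapted to eigenvector weights. Our contribution is the two-constant bound (Lemmas \ref{inverse} and \ref{key}), which lets these tools settle Problem \ref{pb1}.

Section 2 contains three preliminary lemmas, Section 3 proves Theorem \ref{main}, and Section 4 records a by-product.

\section{\normalsize Preliminaries}
We use the Perron--Frobenius theorem in the following form.

\begin{lem}[see \cite{BH}]\label{PF}
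If $G$ is connected, then $A(G)$ has a positive eigenvector for $\lambda_1(G)$, and $\lambda_1(H)<\lambda_1(G)$ for every proper subgraph $H$ of $G$.
\end{lem}

Throughout, $C=c_0c_1\ldots c_{g-1}c_0$ is a cycle of odd length $g\geqslant 5$, with subscripts taken modulo $g$. Call a set \textit{admissible} if it is contained in $N_C(c_i)=\{c_{i-1},c_{i+1}\}$ for some $i$. The next observation is standard and is also used in \cite{LSY}.

\begin{lem}\label{cycle}
If $C$ is a shortest odd cycle of $G$, then $C$ is induced, and $N_C(v)$ is admissible for every $v\notin V_C$.
\end{lem}
\begin{proof}
A chord would split $C$ into two shorter cycles, one of them odd. Suppose that $v$ has two neighbors $c_i,c_j$. The odd arc between them forms an odd cycle with $v$, so it has length at least $g-2$. Hence the even arc has length $2$, and $i-j\equiv\pm2 \pmod g$. Three neighbors would therefore have the form $c_{i-2},c_i,c_{i+2}$ with $4\equiv\pm2\pmod g$, which is impossible for odd $g\geqslant5$.
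\end{proof}

Let $\lambda>2=\lambda_1(C)$. The matrix
$$
F:=(\lambda I-A(C))^{-1}=\sum_{\ell\geqslant0}\lambda^{-\ell-1}A(C)^{\ell}
$$
has positive entries. By the symmetry of $C$, its $(c_i,c_j)$-entry is a number $r_{j-i}$, where $r_j=r_{-j}=r_{g-j}$. For $S,T\subseteq V_C$, let $F(S,T)$ be the sum of the entries of $F$ in the rows $S$ and the columns $T$.

\begin{lem}\label{inverse}
Let $S$ and $T$ be admissible sets.
\begin{itemize}
\item[{\rm (i)}] $F(S,T)\leqslant 2\lambda r_1$, with equality if and only if $S=T=N_C(c_i)$ for some $i$.
\item[{\rm (ii)}] If $S\cap T=\emptyset$, then $1+F(S,T)\leqslant\lambda^2r_1$, with equality if and only if $S=N_C(c_i)$ and $T=N_C(c_{i\pm1})$ for some $i$.
\end{itemize}
\end{lem}
\begin{proof}
The identity $(\lambda I-A(C))F=I$ says that
\begin{equation}\label{rec}
\lambda r_0=2r_1+1,\qquad \lambda r_j=r_{j-1}+r_{j+1}\quad(1\leqslant j\leqslant g-1).
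\end{equation}
As $\lambda>2$, the symmetric sequence $r_0,r_1,\ldots,r_g$ is strictly convex, and so $r_0>r_1>\cdots>r_{(g-1)/2}$. By \eqref{rec}, the two bounds to be proved for $F(S,T)$ are
$$
2\lambda r_1=2r_0+2r_2\qquad\text{and}\qquad \lambda^2r_1-1=2r_1+\lambda r_2.
$$
If $|S|\leqslant1$, then both hold strictly, since $F(S,T)\leqslant 2r_0$ in general and $F(S,T)\leqslant2r_1$ for disjoint sets.

Otherwise we may take $S=\{c_{-1},c_1\}$. Then $F(S,T)=\sum_{c_j\in T}f_j$, where $f_j=r_{j-1}+r_{j+1}$. Here $f_0=2r_1$, and $f_j=\lambda r_j$ for $j\not\equiv0$. Since $f_2=r_1+r_3<2r_1$, we get
$$
f_{\pm1}>f_0>f_{\pm2}>f_j\qquad\text{for all other } j.
$$
Recall that $|T|\leqslant2$. Thus the sum is largest exactly for $T=S$, with value $2\lambda r_1$. Among sets disjoint from $S$, it is largest exactly for $T=\{c_0,c_{\pm2}\}$, with value $2r_1+\lambda r_2$.
\end{proof}

\section{\normalsize Proof of Theorem \ref{main}}
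We begin with the elimination step. Put $\tau:=1/r_1$, a positive number that depends only on $\lambda$ and $g$.

\begin{lem}\label{key}
Let $C$ be a shortest odd cycle of $G$, of length $g\geqslant5$, and let $W=V_G\setminus V_C$. If $\lambda>2$ and ${\bf x}$ is a positive vector with $\lambda{\bf x}\leqslant A(G){\bf x}$, then
\begin{equation}\label{row}
\tau x_v\leqslant 2x(W)+(\lambda-2)\,x(N_W(v))\qquad\text{for all } v\in W.
\end{equation}
If equality holds for all $v\in W$, then $G$ has the following property.
\begin{itemize}
\item[{\rm (P)}] For all $v,w\in W$, possibly equal, there is an $i$ such that $N_C(v)=N_C(c_i)$, and such that $N_C(w)=N_C(c_{i\pm1})$ if $v,w$ are adjacent and $N_C(w)=N_C(c_i)$ if they are not.
\end{itemize}
Conversely, if {\rm (P)} holds and $\lambda{\bf x}=A(G){\bf x}$, then equality holds for all $v\in W$.
\end{lem}
\begin{proof}
Let ${\bf y}$ and ${\bf z}$ be the restrictions of ${\bf x}$ to $V_C$ and $W$. Let $B$ and $D$ be the $V_C\times W$ and $W\times W$ blocks of $A(G)$. Since $C$ is induced, the hypothesis reads
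$$
(\lambda I-A(C)){\bf y}\leqslant B{\bf z},\qquad \lambda{\bf z}\leqslant B^T{\bf y}+D{\bf z}.
$$
Multiplying the first inequality by the positive matrix $F$ gives ${\bf y}\leqslant FB{\bf z}$. Hence
$$
\lambda{\bf z}\leqslant K{\bf z},\qquad\text{where } K:=D+B^TFB,
$$
with equality if $\lambda{\bf x}=A(G){\bf x}$. Now $K_{vw}=D_{vw}+F(N_C(v),N_C(w))$, and adjacent vertices have no common neighbor because $G$ is triangle-free. By Lemmas \ref{cycle} and \ref{inverse},
$$
K_{vw}\leqslant
\begin{cases}
\lambda^2r_1,&\text{if $v$ and $w$ are adjacent},\\
2\lambda r_1,&\text{otherwise},
\end{cases}
$$
and all these bounds are attained if and only if (P) holds. Insert them in $\lambda{\bf z}\leqslant K{\bf z}$ and divide by $\lambda r_1$ to obtain \eqref{row}. The statements on equality follow since ${\bf z}$ is positive.
\end{proof}

To \textit{add a copy} of a vertex is to add a new vertex with the same neighbors. Let $g=2k+3$ and $m=n-g$. Then $R_{n,k}$ is obtained from $C$ by successively adding $\lfloor m/2\rfloor$ copies of $c_0$ and $\lceil m/2\rceil$ copies of $c_1$. Indeed, one side consists of $c_0,c_2$ and the copies of $c_0$, the other consists of $c_1,c_{g-1}$ and the copies of $c_1$, and the path $c_2c_3\ldots c_{g-1}$ replaces the edge $c_2c_{g-1}$. Every cycle of $R_{n,k}$ projects to a closed walk of the same length in $C$. So $C$ is a shortest odd cycle of $R_{n,k}$, and (P) holds for it.

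\begin{lem}\label{exact}
Let $k\geqslant1$, and let $G$ be a connected graph of order $n$ and odd girth $g=2k+3$. If $\lambda_1(G)\geqslant\lambda_1(R_{n,k})$, then $G\cong R_{n,k}$.
\end{lem}
\begin{proof}
Let $C$ be a shortest odd cycle of $G$, and put $W=V_G\setminus V_C$ and $m=|W|$. If $m=0$, then $G=C\cong R_{n,k}$. So let $m\geqslant1$, and set $\lambda:=\lambda_1(R_{n,k})$. By Lemma \ref{PF}, we have $\lambda>2$, and there is a positive vector ${\bf x}$ with $A(G){\bf x}=\lambda_1(G){\bf x}\geqslant\lambda{\bf x}$.

Choose $u\in W$ with $x(N_W(u))$ as large as possible. Put
$$
X=N_W(u),\quad Y=W\setminus X,\quad a=|X|,\quad b=|Y|,\quad \xi=x(X),\quad \eta=x(Y).
$$
Since $u\in Y$, both $b$ and $\eta$ are positive.

\begin{fact}\label{f1}
$(\tau-2a)\xi\leqslant\lambda a\eta$ and $(\tau-2b)\eta\leqslant\lambda b\xi$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f1}]
For $v\in X$ we have $N_W(v)\subseteq Y$, as $G$ is triangle-free, and so $x(N_W(v))\leqslant\eta$. For $v\in Y$ we have $x(N_W(v))\leqslant\xi$ by the choice of $u$. Thus \eqref{row} gives
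\begin{equation}\label{two}
\tau x_v\leqslant2\xi+\lambda\eta\quad(v\in X),\qquad \tau x_v\leqslant2\eta+\lambda\xi\quad(v\in Y).
\end{equation}
Now sum over $X$ and over $Y$.
\end{proof}

\begin{fact}\label{f2}
$\tau(\tau-2m)=(\lambda^2-4)\lfloor m^2/4\rfloor$.
\end{fact}
\begin{proof}[\bf Proof of Fact \ref{f2}]
Repeat the last computation in $R_{n,k}$, with its own positive eigenvector and the same $\lambda$ and $\tau$. Take for $X$ and $Y$ the $a_0=\lfloor m/2\rfloor$ copies of $c_0$ and the $b_0=\lceil m/2\rceil$ copies of $c_1$, and call their weights $\xi_0$ and $\eta_0>0$. By the last part of Lemma \ref{key}, every step is an equality, so
$$
(\tau-2a_0)\xi_0=\lambda a_0\eta_0,\qquad(\tau-2b_0)\eta_0=\lambda b_0\xi_0.
$$
Eliminating $\xi_0$ gives $(\tau-2a_0)(\tau-2b_0)=\lambda^2a_0b_0$, which is the assertion.
\end{proof}

Fact \ref{f2} shows that $\tau\geqslant2m>2a$. Hence Fact \ref{f1} yields
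\begin{equation}\label{chain}
(\tau-2a)(\tau-2b)\eta\leqslant(\tau-2a)\lambda b\xi\leqslant\lambda^2ab\eta.
\end{equation}
Dividing by $\eta$ and using $a+b=m$, we obtain
$$
\tau(\tau-2m)\leqslant(\lambda^2-4)ab\leqslant(\lambda^2-4)\lfloor m^2/4\rfloor.
$$
The two ends are equal by Fact \ref{f2}. Therefore $|a-b|\leqslant1$, and equality holds throughout \eqref{chain}.

As $\tau-2a$ and $\lambda b$ are positive, equality holds in both parts of Fact \ref{f1}, and hence in \eqref{two} and \eqref{row} for every $v\in W$. In particular, $x(N_W(v))$ equals $\eta$ on $X$ and $\xi$ on $Y$. Since ${\bf x}$ is positive, this gives first $N_W(v)=Y$ for $v\in X$, and then $N_W(v)=X$ for $v\in Y$. Moreover, (P) holds by Lemma \ref{key}. So $Y$ consists of copies of one vertex of $C$, and $X$ consists of copies of an adjacent vertex of $C$. Since $|a-b|\leqslant1$, we conclude that $G\cong R_{n,k}$.
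\end{proof}

It remains to allow disconnected graphs and larger odd girth.

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $j\geqslant1$, the graph $R_{j+1}(K_{s,t})$ is a proper spanning subgraph of $R_j(K_{s+1,t+1})$. To see this, let $uu_1\ldots u_{2j+1}v$ be the path that replaces the edge $uv$. Put $u_1$ in the side of $v$ and $u_{2j+1}$ in the side of $u$, and add all missing edges between the two sides except $u_1u_{2j+1}$. The edge $uv$ is among those added. By Lemma \ref{PF}, it follows that $\lambda_1(R_{n,j+1})<\lambda_1(R_{n,j})$ whenever $n\geqslant2j+5$.

Now $G$ has odd girth $2\ell+3$ for some $\ell\geqslant k$. Join its components by bridges, if necessary, to get a connected graph $G'$ with the same cycles. By Lemmas \ref{PF} and \ref{exact} and the previous paragraph,
$$
\lambda_1(G)\leqslant\lambda_1(G')\leqslant\lambda_1(R_{n,\ell})\leqslant\lambda_1(R_{n,k}).
$$
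Equality in the three steps forces, in turn, $G=G'$, $G'\cong R_{n,\ell}$ and $\ell=k$. Conversely, $R_{n,k}$ has odd girth $2k+3$ and attains the bound.
\end{proof}

\section{\normalsize Further discussions}
The proof never evaluates $\lambda_1(R_{n,k})$, but it supplies an explicit equation for this number. Let $g=2k+3$ and $m=n-g\geqslant1$, and write $\lambda_1(R_{n,k})=2\cosh\theta$ with $\theta>0$. The solution of \eqref{rec} is
$$
r_j=\frac{\cosh((g/2-j)\theta)}{2\sinh\theta\,\sinh(g\theta/2)}\qquad(0\leqslant j\leqslant g).
$$
Solving the quadratic equation of Fact \ref{f2} for $\tau=1/r_1>0$ then gives
$$
\frac{2\sinh\theta\,\sinh(g\theta/2)}{\cosh((g/2-1)\theta)}=m+\sqrt{m^2+4\lfloor m^2/4\rfloor\sinh^2\theta}.
$$

The paper \cite{LSY} also bounds $\lambda_1^{2k}$, and the sum of the $2k$-th powers of the two largest eigenvalues, in terms of the trace of $A(G)^{2k}$. Those two results are independent of Theorem \ref{main} and are not treated here.

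\end{document}
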